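# Giant hubs in preferential attachment with choice: the phase diagram for all rank rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each new vertex of a growing tree samples $R$ vertices preferentially and joins the one with the $S$-th largest degree. We determine the almost sure growth of the maximum degree for every law of $(R,S)$ with an exponential moment. The mass lost in condensation is always carried by finitely many vertices of linear degree. Their number can be random, and for fixed $(R,S)$ we find exactly which numbers occur. Several giants can exchange the lead forever, and persistence of the leader also has a phase transition inside the polynomial regime.

## 1. Introduction

### The model

Fix $\beta>-1$ and put $\theta=2+\beta$. Let $1\le S\le R$ be random integers with $\mathbb E z^R<\infty$ for some $z>1$. The tree $T_1$ is a single edge. Given $T_n$, with vertices $1,\dots,n+1$, take an independent copy of $(R,S)$. Sample $R$ vertices independently, with probabilities proportional to their *weights* $w_v=d_v+\beta$, where $d_v$ is the degree. List the sample by decreasing degree, breaking ties uniformly, and join vertex $n+2$ to the $S$-th entry.

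Let $\Delta_1(n)\ge\Delta_2(n)\ge\cdots$ be the degrees of $T_n$. A *persistent hub* is a vertex that has maximum degree at all large times.

### Previous results

- For $R=1$, Móri [12] proved that $\Delta_1/n^{1/\theta}$ converges almost surely.
- For $(R,S)=(r,1)$ and $\beta=0$, Malyshkin and Paquette [10] proved that a persistent hub exists, that $\Delta_1\sim4n/\log n$ for $r=2$, and that $\Delta_1$ is linear for $r\ge3$. For $r\geq 3$, Malyshkin [9] found the exponent of $\Delta_k$, $k\ge2$.
- Malyshkin [8] treated $S=1$ with random $R$ and general $\beta$, under a moment condition equivalent to ours. The maximum degree is linear if $\mathbb ER>\theta$, of order $n/\log n$ if $\mathbb ER=\theta$, and $n^{\mathbb ER/\theta+o(1)}$ in probability if $\mathbb ER<\theta$. He asked whether the hub accounts for all the lost weight, and for a power law for the degrees.
- For $(R,S)=(r,r)$, $r\geq2$, and $\beta=0$, with high probability $\Delta_1=\log\log n/\log r+O(1)$ [11].
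- Krapivsky and Redner [7] predicted a doubly logarithmic maximum degree for every $(r,s)$ with $s\ge2$. Haslegrave and Jordan [4] found the limiting degree distribution for $\beta=0$. For $s\ge2$ they showed that it either has a doubly exponential tail or, as for $(7,2)$, loses a positive fraction of the weight. This loss is called condensation.

The limiting degree distribution does not say where the lost weight goes, and it does not determine the maximum degree. To my knowledge the order of $\Delta_1$ was unknown for every $1<s<r$. The proofs in [8, 9, 10] rest on a persistent hub, which we show need not exist.

### Results

Define
$$\varphi(x)=\mathbb P(\mathrm{Bin}(R,x)\ge S),\qquad \psi(x)=\varphi(x)-\theta x .$$
The series for $\varphi$ is dominated by $\mathbb E(|x|+|1-x|)^R$, so $\varphi$ is analytic near $[0,1]$. Also $\varphi'>0$ on $(0,1)$. Since $\psi(0)=0>\psi(1)$, the function $\psi$ has finitely many zeros in $[0,1]$. Let $x_*<1$ be the largest, and write
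$$\varphi(x_*+t)=\theta x_*+\theta\gamma t+bt^\nu+O(t^{\nu+1}),\qquad b\ne0,\ \nu\ge2 .$$
If $\varphi(x)\equiv x$, set $b=0$ instead. As $\psi<0$ on $(x_*,1]$, we have $0\le\gamma\le1$. If $\gamma=1$ then $b<0$, and if $\gamma=0$ then $x_*=0$.

**Theorem 1 (largest degrees).** *Almost surely the following hold.*

*(a) If $\gamma=0$, then $\Delta_1(n)=\log\log n/\log\nu+O(1)$.*

*(b) If $x_*=0$ and $0<\gamma<1$, then each $\Delta_j(n)/n^\gamma$ has a limit in $(0,\infty)$.*

*(c) If $x_*=0$ and $\gamma=1$, then*
$$\Delta_1(n)\sim\theta n\left(\frac{\theta}{(\nu-1)|b|\log n}\right)^{1/(\nu-1)}.$$

*(d) If $x_*>0$, then the limits $a_k=\lim\Delta_k(n)/n$ exist. A finite number $K$ of them are positive, and*
$$a_1+\dots+a_K=\theta x_*.$$
*The set of the $K$ largest vertices, the giants, is eventually constant. If $\gamma<1$, then $\Delta_{K+j}(n)/n^\gamma$ has a limit in $(0,\infty)$ for each $j\ge1$.*

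We next describe the possible limits in (d). A zero $z$ of $\psi$ is *repelling* if $(x-z)\psi(x)>0$ for all $x\neq z$ near $z$. A *corner* of a concave sequence $(x_k)_{k\ge0}$ is an index $k\geq1$ with $2x_k>x_{k-1}+x_{k+1}$. A *profile* is a concave sequence such that

- $x_0=0$, and $x_k=x_*$ for all large $k$;
- $\psi(x_k)\le0$ for all $k$;
- at each corner, $x_k$ is a non-repelling zero of $\psi$.

It is *strict* if $\psi(x_k)<0$ at every non-corner with $0<x_k<x_*$.

**Theorem 2 (the condensate).** *Let $x_*>0$. Almost surely $x_k=(a_1+\dots+a_k)/\theta$ is a profile. Every strict profile occurs with positive probability. When the profile is strict, giants with equal limits $a_k$ have degrees within $O(\log n)$ of each other.*

For the model of [4, 7] we also decide the non-strict case.

**Theorem 3 (fixed rank).** *Let $(R,S)=(r,s)$ with $s\ge2$, and let $\theta_c=\max_{0<x\le1}\varphi(x)/x$. If $\theta>\theta_c$, then $\Delta_1=\log\log n/\log s+O(1)$ almost surely. If $\theta\le\theta_c$, then almost surely $a_1=\dots=a_K=\theta x_*/K$. With $y$ the smallest positive zero of $\psi$, we have $\mathbb P(K=k)>0$ if and only if*
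$$\frac{k-1}{k}<\frac{y}{x_*},\qquad\text{or}\qquad \frac{k-1}{k}=\frac y{x_*}\ \text{ and }\ \gamma>\frac12 .$$

Thus the maximum degree jumps directly from order $\log\log n$ to order $n$. At $\theta=\theta_c$ we have $y=x_*$, so every number of giants is possible. For $\beta=0$, the rule $(7,2)$ produces exactly one giant, of degree about $0.895n$. The rule $(10,3)$ has $y\approx0.28$ and $x_*\approx0.45$, so it produces one giant or two, each with positive probability.

**Theorem 4 (persistence).** *Let $\pi$ be the probability that a persistent hub exists.*

*(a) If $\gamma=0$, then $\pi=0$.*

*(b) Let $x_*=0$ and $0<\gamma<1$. If $b>0$ and $\gamma>\frac{2\nu-2}{2\nu-1}$, then $0<\pi<1$. Otherwise $\pi=1$.*

*(c) If $x_*=0$ and $\gamma=1$, then $\pi=1$.*

*(d) If $x_*>0$, then $\pi>0$. Almost surely, when the profile is strict, a persistent hub exists if and only if $a_1>a_2$.*

For example, use ordinary preferential attachment with probability $p\in(0,1)$, and otherwise choose the smaller of two samples. Then $\Delta_1$ has order $n^{p/\theta}$, and a persistent hub is certain exactly when $p/\theta\le2/3$.

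Proposition 5, together with Theorem 1, answers both questions from [8] quoted above. Section 8 shows that the diameter is always logarithmic. For random $(R,S)$ we do not decide which non-strict profiles occur, and we do not treat persistence for non-strict profiles.

The main idea is to follow the total weight of the $k$ largest vertices for all $k$ at once. Each of these processes behaves like a one-dimensional urn, except that ties push it upwards. This forces its limiting oscillation to be a bounded convex function of $k$, and hence zero.

## 2. Tools

Write $\mathcal F_n$ for the natural filtration and $W_n=\theta n+\beta$ for the total weight. Constants in almost sure statements may be random. We often use Lévy's conditional Borel–Cantelli lemma: for adapted events, the number occurring by time $n$ stays bounded if the sum of their conditional probabilities does, and is otherwise asymptotic to that sum.

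Let $F_k(n)$ be the fraction of the weight on vertices of degree at least $k$. Such a vertex is selected with probability $\varphi(F_k(n))$. By symmetry, the probability $q_v(n)$ of selecting $v$ satisfies
$$\frac{q_v}{w_v}=\frac1{W_n}\times\big(\text{average of }\varphi'\text{ on }[F_{d_v+1},F_{d_v}]\big).\tag{1}$$

In particular $q_v>0$, so every tree with $m$ edges is isomorphic to $T_m$ with positive probability. To show that an asymptotic event has positive probability, we may therefore start from any tree. Given degrees $D_1,\dots,D_k\ge2$ with sum at most $m$, *planting* them means starting from a tree with $m$ edges, $k$ vertices of these degrees, and all other degrees at most $2$. A caterpillar with one leaf extended to a path is such a tree.

We also use an elementary fact.

**(D)** If $z_{n+1}=(1-\lambda_n)z_n+e_n+o(1/n)$, where $\lambda_n\to0$, $\liminf n\lambda_n>0$ and $\sum e_n$ converges, then $z_n\to0$.

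Indeed, $z_n'=z_n+\sum_{i\ge n}e_i$ satisfies $z'_{n+1}=(1-\lambda_n)z_n'+o(\lambda_n)$.

### The degree distribution

The recursion below extends the one in [4].

**Proposition 5.** *Almost surely $F_k(n)\to f_k$, where the constants $f_k$ decrease strictly to $x_*$. The proportion of vertices of degree at least $k$ tends to $p_{\ge k}=-\psi(f_k)/(k+\beta)$. As $k\to\infty$, for some $C>0$:*

- *if $0<\gamma<1$, then $p_{\ge k}\sim Ck^{-1/\gamma}$;*
- *if $\gamma=1$, then $p_{\ge k}\sim Ck^{-1}(\log k)^{-\nu/(\nu-1)}$;*
- *if $\gamma=0$, then $f_k$ decays faster than every power of $k$.*

*Proof.* We have $F_1=f_1=1$. For $k\ge2$ let $G_k(x)=\theta x+(k-1+\beta)\varphi(x)$, so that $G_k'\ge\theta$. Up to a bounded martingale difference, $W_{n+1}(F_k(n+1)-F_k(n))$ equals
$$(k+\beta)\varphi(F_{k-1}(n))-G_k(F_k(n)).$$
If $f_{k-1}>x_*$, then $G_k(x_*)<(k+\beta)\varphi(f_{k-1})<G_k(f_{k-1})$. So there is a unique $f_k\in(x_*,f_{k-1})$ with $G_k(f_k)=(k+\beta)\varphi(f_{k-1})$, that is,
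$$\varphi(f_{k-1})-\varphi(f_k)=-\psi(f_k)/(k+\beta).\tag{2}$$
Induction and (D) give $F_k\to f_k$. The left side of (2) is summable, so $\psi(\lim f_k)=0$ and $f_k\downarrow x_*$. The number of vertices of degree at least $k$ increases with probability $\varphi(F_{k-1})-\varphi(F_k)$, which gives the formula for $p_{\ge k}$.

Put $t_k=f_k-x_*$. By (2), for some $z_k\in(f_k,f_{k-1})$,
$$\frac{t_{k-1}}{t_k}-1=\frac{-\psi(f_k)/t_k}{(k+\beta)\varphi'(z_k)}.$$
If $\gamma=0$, then $k$ times the right side tends to infinity. If $0<\gamma<1$, the right side is $(1/\gamma-1+O(t_{k-1}))/(k+\beta)$. Hence $t_k$ decays polynomially, the errors are summable, and $t_k\sim C'k^{1-1/\gamma}$. If $\gamma=1$, we get $t_k^{1-\nu}-t_{k-1}^{1-\nu}\sim(\nu-1)|b|/(\theta k)$. The three claims follow. ∎

For large $n$, each vertex of degree $k$ therefore has $q_v\ge c_k/n$ with $c_k>0$. So **every vertex has degree tending to infinity**.

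### Growth of one degree

The next lemma linearises a degree, as in [2]. Let $D(n)$ be $d_v(n)$ or $\Delta_1(n)$, and let $q(n)$ be its conditional probability of increasing. Set
$$\Lambda(j,n)=\sum_{i=j}^{n-1}\frac{q(i)}{D(i)+\beta},\qquad H(d)=\sum_{i=1}^{d-1}\frac1{i+\beta},$$
$$N(j,n)=H(D(n))-H(D(j))-\Lambda(j,n).$$
Write $\Lambda_v$ when $D=d_v$.

**Lemma 6.** *Fix $\varepsilon\in(0,1/2)$.*

*(a) For each $j$, $D(n)e^{-\Lambda(j,n)}$ almost surely has a limit in $(0,\infty)$.*

*(b) Given $\mathcal F_m$, with probability $1-O(D(m)^{-2\varepsilon})$ we have $|N(j,n)|\le4D(j)^{\varepsilon-1/2}$ for all $n\ge j\ge m$.*

*(c) Given $\mathcal F_m$, with probability $1-O(1/m)$ we have*
$$d_v(n)\le j^\varepsilon d_v(j)e^{\Lambda_v(j,n)}\quad\text{for all }n\ge j\ge m,\ v\le j+1 .$$
*In particular, almost surely this holds for some finite $m$.*

*Proof.* The process $N(j,\cdot)$ is a martingale. Its conditional variance after a stopping time $\tau$ is at most $\sum_{i\ge D(\tau)}(i+\beta)^{-2}=O(1/D(\tau))$. Since $H(d)-\log d$ converges, (a) follows.

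For each $L=2^iD(m)$, apply Doob's inequality from the first time at or after $m$ that $D\ge L$. The martingale later moves by more than $L^{\varepsilon-1/2}$ with probability $O(L^{-2\varepsilon})$. Summing over $i\geq0$ gives (b).

For $p>0$ let $g_p(d)=\Gamma(d+\beta+p)/\Gamma(d+\beta)\asymp d^p$. Then
$$g_p(d+1)-g_p(d)=p\,g_p(d)/(d+\beta).\tag{3}$$
So $g_p(d_v(n))e^{-p\Lambda_v(j,n)}$ is a positive supermartingale. The inequality in (c) thus fails for a given pair $(v,j)$ with probability $O(j^{-p\varepsilon})$. Take $p=3/\varepsilon$ and sum. ∎

### Escape from zero

This is a one-sided version of the nonconvergence arguments for urns in [6, 14].

**Lemma 7.** *Let $(Y_j)$ be adapted to $(\mathcal G_j)$, with $|Y_{j+1}-Y_j|\le C/j$ for a deterministic $C$. Let $\mu_j$ and $\sigma_j^2$ be the conditional first and second moments of $Y_{j+1}-Y_j$. Consider the event that $Y_j\to0$ and that, for some $B$ and all large $j$,*
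$$\sigma_j^2\ge\frac1{Bj^2},\qquad \mu_j\ge-B\left(j^{-3/2}+\frac{\max(-Y_j,0)}j\right).\tag{4}$$
*Almost surely on this event, $\sqrt j\,Y_j\to-\infty$.*

*Proof.* Fix integers $B\ge C$ and $j_0$. Let $E$ be the event that $Y_j\to0$ and (4) holds for $j\ge j_0$. We find $c>0$ such that, for large $m$,
$$\mathbb P(E\mid\mathcal G_m)\le1-c\quad\text{on }\{\sqrt m\,Y_m\ge-B\}.$$
Lévy's zero–one law then shows that, on $E$, eventually $\sqrt m\,Y_m<-B$. Since $B$ can be increased, this suffices.

Let $\tau$ be the first $j\ge m$ at which (4) fails or $\sqrt m\,Y_j\notin(-B-1,6B)$. Let
$$U=\{\tau\le2m,\ \sqrt m\,Y_\tau>-B-1\}.$$
If $\tau=m$, then $U$ holds. Otherwise put $Z_j=\exp(\lambda\sqrt m\,Y_j)$, and use $e^t\ge1+t+t^2/4$ for $|t|\le1$. For large $m$ and $m\le j<\tau\wedge2m$,
$$\mathbb E(Z_{j+1}\mid\mathcal G_j)\ge(1+\rho/m)Z_j,\qquad \rho=\frac{\lambda^2}{16B}-\lambda B(B+2).$$
When $\rho>0$, optional stopping gives
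$$e^{-\lambda B}\le e^{\lambda(6B+1)}\big[\mathbb P(U\mid\mathcal G_m)+(1+\rho/m)^{-m}\big]+e^{-\lambda(B+1)}.$$
As $\rho$ is quadratic in $\lambda$, a large fixed $\lambda$ yields $\mathbb P(U\mid\mathcal G_m)\ge2c>0$ for large $m$.

On $U$, either (4) has failed or $Y_\tau\ge6B/\sqrt m$. The martingale part of $Y$ after $\tau$ has variance at most $2B^2/m$. With probability at least $1/2$ it therefore stays above $-2B/\sqrt m$. While $Y>0$ and (4) holds, the accumulated drift is at least $-3B/\sqrt m$. So with probability at least $c$, either (4) fails or $Y_j\ge B/\sqrt m$ for all $j\ge\tau$. Both exclude $E$. ∎

## 3. The giants

Let $X_k(n)=W_n^{-1}\sum_{j\le k}(\Delta_j(n)+\beta)$, with $X_0=0$ and $X_k=1$ for $k>n+1$. This sequence is concave in $k$.

For $1\le k\le n+1$, the sum of the $k$ largest degrees increases exactly when the selected vertex has degree at least $\Delta_k$. Hence
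$$X_k(n+1)-X_k(n)=\frac{\psi(X_k(n))+\ell_k(n)+\xi_k(n)}{W_{n+1}},\tag{5}$$
where $\xi_k(n)$ is a martingale difference bounded by $1$, and $\ell_k=\varphi(F_{\Delta_k})-\varphi(X_k)$. The term $\ell_k$ comes only from a tie $\Delta_k=\Delta_{k+1}$, so
$$\ell_k\ge0,\qquad\text{and}\qquad \ell_k=0\ \text{ unless }\ 2X_k=X_{k-1}+X_{k+1}.\tag{6}$$

### 3.1 Convergence

For each $k$, the series $\sum_n\xi_k(n)/W_{n+1}$ converges almost surely, and the steps of $X_k$ tend to $0$. So $X_k$ cannot cross a fixed interval infinitely often in the downward direction if its drift there is eventually nonnegative. The same holds for upward crossings and nonpositive drift.

Let $\underline x_k$ and $\overline x_k$ be the lower and upper limits of $X_k$, and suppose $\underline x_k<\overline x_k$. Every interval strictly between them is crossed downwards infinitely often. Since $\ell_k\ge0$, this forces $\psi\le0$ on $[\underline x_k,\overline x_k]$. We claim that
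$$2\overline x_k\le\overline x_{k-1}+\overline x_{k+1}.\tag{7}$$
Otherwise, choose a nontrivial closed interval inside $(\underline x_k,\overline x_k)$ and above $(\overline x_{k-1}+\overline x_{k+1})/2$. By (6), eventually $\ell_k=0$ whenever $X_k$ is in this interval. The drift there is then nonpositive, yet the interval is crossed upwards infinitely often. This contradiction proves (7).

The sequence $\underline x_k$ is concave, being a lower limit of concave sequences. So $e_k=\overline x_k-\underline x_k$ satisfies $2e_k\le e_{k-1}+e_{k+1}$ whenever $e_k>0$. The same inequality is trivial when $e_k=0$. A bounded nonnegative convex sequence with $e_0=0$ vanishes identically. Therefore **all the limits $x_k=\lim X_k(n)$ exist**.

Since $\sum1/W_n=\infty$, equation (5) gives $\psi(x_k)\le0$. At a corner of $(x_k)$, eventually $\ell_k=0$, so $\psi(x_k)=0$. Also $x_k>x_{k-1}$ at a corner, so distinct corners give distinct zeros of $\psi$. There are therefore finitely many corners.

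Let $K$ be the last corner, or $0$ if there is none. From $K$ on, the sequence is affine and bounded, hence constant. Thus $a_k=\theta(x_k-x_{k-1})$ is positive exactly for $k\le K$, and $x_K\le x_*$. In particular $K=0$ if $x_*=0$. If $K\geq1$, then $\Delta_K-\Delta_{K+1}\to\infty$, so the set of giants is eventually constant.

Suppose that $x_k$ is a repelling zero $z$ at a corner $k$. The increment of $X_k$ is $-\theta X_k/W_{n+1}$ or $(1-\theta X_k)/W_{n+1}$, and $\theta z=\varphi(z)\in(0,1)$. Since eventually $\ell_k=0$, both $X_k-z$ and $z-X_k$ satisfy (4). The two conclusions of Lemma 7 are incompatible. So almost surely no corner is repelling.

### 3.2 Barriers and the total mass

Fix $\alpha\in(0,1/2)$ and a large starting time $m$. Put
$$P_n=\prod_{i=m}^{n-1}(1-\theta\alpha/W_{i+1})^{-1}\asymp(n/m)^\alpha .$$
For $u\in[0,1]$, the process $V(n)=P_n(X_k(n)-u)$ satisfies
$$V(n+1)-V(n)=\frac{P_{n+1}}{W_{n+1}}\big[\psi(X_k)+\theta\alpha(X_k-u)+\ell_k+\xi_k\big].\tag{8}$$
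Its steps and the total variance of its noise are both $O(1/m)$.

Given $\delta>0$, call $k$ *quiet* if the noise in (8), summed over any time interval after $m$, has absolute value less than $\delta/2$. By Doob's inequality this has conditional probability $1-O_\delta(1/m)$, uniformly in $k\le m+1$. If $m$ is large and $k$ is quiet, $V$ cannot cross an interval of length $\delta$ against its drift. Apply this to $[0,\delta]$ and $[-\delta,0]$, using $P_n\ge1$. For quiet $k$ we obtain:

- **Floor.** Suppose $\psi(x)\ge-\theta\alpha(x-u)$ on $[u,u+\delta]$ and $X_k(m)\ge u+\delta$. Then $X_k>u$ forever.
- **Ceiling.** Suppose $\psi(x)\le\theta\alpha(u-x)$ on $[u-\delta,u]$ and $X_k(m)\le u-\delta$. Then $X_k$ cannot reach $u$ unless, at some earlier time, $X_k\in[u-\delta,u)$ and $\ell_k>0$.

For small $\delta$, a point with $\psi(u)>0$ is a floor, and a point with $\psi(u)<0$ is a ceiling. A multiple zero is both, as with the touchpoints of [15].

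Let $x_*>0$ and $\varepsilon>0$. There is a floor in $[x_*-\varepsilon,x_*]$: take $x_*$ itself if $\psi'(x_*)=0$, and otherwise a point just below it. Now $X_{m+1}(m)=1$, so
$$\mathbb P(x_K\ge x_*-\varepsilon)\ge\mathbb P(x_{m+1}\ge x_*-\varepsilon)\ge1-O(1/m).$$
Hence $x_K=x_*$ almost surely. This proves that the limit is a profile, and it proves Theorem 1(d) apart from its last sentence.

### 3.3 Every strict profile occurs

Fix a strict profile $(x_k)$ with last corner $K$, and a small $\varepsilon>0$. At each corner define
$$z_k=\begin{cases}x_k&\text{if }\psi\text{ changes from positive to negative at }x_k,\\ x_k+\varepsilon&\text{if }\psi<0\text{ on both sides of }x_k,\\ x_k-\varepsilon&\text{if }\psi>0\text{ on both sides of }x_k.\end{cases}$$
In all three cases $z_k-\varepsilon$ is a floor and $u_k=z_k+\varepsilon$ is a ceiling.

Set $z_0=u_0=0$, and treat $0$ as a corner for interpolation. Between consecutive corners $i<j$, define $z_k$ by linear interpolation, and $u_k$ by linear interpolation plus $\varepsilon(k-i)(j-k)$. For $k>K$ set $z_k=z_K$ and $u_k=u_K+\varepsilon\sqrt{k-K}$.

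For small $\varepsilon$, the sequence $z$ is concave, $u$ is strictly concave, and $z_k<u_k$ for $k\ge1$. Let $J$ be the first index with $u_J>1$. Every $u_k$ with $1\le k<J$ is a ceiling. At non-corners this follows from strictness of the profile, or from $u_k>x_*$. Choose $\delta<\varepsilon$ small enough for all these floors and ceilings, and such that
$$u_k-\delta>\max\{z_k,\ (u_{k-1}+u_{k+1})/2\}\qquad(1\le k<J).\tag{9}$$

Since $\theta x_*=\varphi(x_*)<1$, we may assume $\theta z_K<1$. For large $m$ we can then plant the degrees $\lfloor(z_k-z_{k-1})W_m\rfloor$, $k\le K$. This gives $X_k(m)=z_k+o(1)$ for $k\le J$. With probability tending to $1$, all indices $k<J$ are quiet. Assume that they are.

Until some $X_k$ reaches $u_k$, (6) and (9) show that $\ell_k=0$ whenever $X_k\in[u_k-\delta,u_k)$. By the ceiling property, no $X_k$ can be the first to reach $u_k$. So $X_k<u_k$ forever. The floors at the corners and concavity also give $X_k\ge x_k-2\varepsilon$.

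The limiting profile $x'$ therefore satisfies $x_k'=x_k+O(\varepsilon)$ for $k\le K+1$. For small $\varepsilon$, each corner of $x$ is a corner of $x'$ with the same value, because the zeros of $\psi$ are isolated. At other indices $1\le k<K$ we have $\psi(x'_k)<0$, so these are not corners of $x'$. Hence $x'=x$.

### 3.4 Equal giants stay together

Let $i<j$ be consecutive corners of a strict profile, allowing $i=0$. Let $Q_n$ be the Euclidean norm of $(\Delta_k-\bar\Delta)_{i<k\le j}$, where $\bar\Delta$ is the mean of these degrees. Then $|Q_{n+1}-Q_n|\le1$.

Suppose that $X_1,\dots,X_{j+1}$ are within a small $\varepsilon$ of the profile. There is then no tie across either end of the block. So $Q_n$ evolves as though coordinate $k$ were increased with probability
$$\varphi(X_k)-\varphi(X_{k-1})=a_j+\psi(x_k)-\psi(x_{k-1})+O(\varepsilon).$$
Sum by parts, using $\psi(x_i)=\psi(x_j)=0$:
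$$\mathbb E(Q_{n+1}^2-Q_n^2\mid\mathcal F_n)\le1+2\sum_{i<k<j}\psi(x_k)(\Delta_k-\Delta_{k+1})+O(\varepsilon)Q_n\le1-cQ_n .$$
The last step uses strictness, which plays the role of the stability condition for rank-based diffusions [13].

By Jensen's inequality, $Q_n$ has drift at most $-c/4$ when it is large. So for small $\lambda>0$ there are $\rho<1$ and $C$ with $\mathbb E(e^{\lambda Q_{n+1}}\mid\mathcal F_n)\le\rho e^{\lambda Q_n}+C$. If $\tau$ is the first time from $m$ on that the process is outside the $\varepsilon$-neighbourhood, then $\sup_n\mathbb E(e^{\lambda Q_n};\tau\ge n)<\infty$. Borel–Cantelli gives $Q_n=O(\log n)$ on $\{\tau=\infty\}$. There are countably many $m$ and countably many profiles, so Theorem 2 follows. ∎

## 4. Proof of Theorem 3

Here $\varphi'(x)=r\binom{r-1}{s-1}x^{s-1}(1-x)^{r-s}$ is strictly unimodal and vanishes at $0$. If $\theta>\theta_c$, then $\gamma=0$ and $\nu=s$, and Theorem 1(a), proved in Section 6, applies.

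Otherwise $\psi<0$ on $(0,y)$ and $\psi>0$ on $(y,x_*)$. The only non-repelling positive zero is $x_*$. So the profiles are the sequences $x_j=x_*\min(j/k,1)$ with $(k-1)x_*/k\le y$. Such a profile is strict exactly when this inequality is strict. By Theorem 2, only the case $x_{k-1}=y<x_*$ remains.

**If $\gamma\le1/2$, this profile does not occur.** Work on the event that it does. The process $X_{k-1}-y$ satisfies (4), since $\ell_{k-1}\ge0$. Thus $\sqrt n(X_{k-1}-y)\to-\infty$. Concavity gives $X_k\le\frac k{k-1}X_{k-1}$, so
$$Z_n=\sqrt n\,(x_*-X_k(n))\to+\infty.$$
By (10) below, $X_k-x_*$ decays polynomially. Since $\psi'(x_*)=-\theta(1-\gamma)$, equation (5) gives, for a fixed $\eta>0$ and all large $n$,
$$\mathbb E(Z_{n+1}\mid\mathcal F_n)\le\Big(1+\frac{\gamma-1/2}n+n^{-1-\eta}\Big)Z_n\le(1+n^{-1-\eta})Z_n .$$
Start at any large time, stop when this bound fails or $Z_n<1$, and divide by the partial products of $\prod(1+n^{-1-\eta})$. As the steps of $Z$ are $o(1)$, we obtain a nonnegative supermartingale. Its convergence contradicts $Z_n\to\infty$.

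**If $\gamma>1/2$, it occurs.** Take $\alpha\in(1-\gamma,1/2)$ in (8), and put $V_j=P_n(X_j-x_j)$. For small $\varepsilon$, plant $k$ equal degrees so that $X_j(m)=x_j-\varepsilon j/k+o(1)$ for $j\le k$. We claim that, with probability tending to $1$ as $m\to\infty$, the following hold forever:
$$X_k>x_*-2\varepsilon,\qquad V_j<-\frac{\varepsilon j^2}{2k^2}\ \ (1\le j\le k),\qquad X_j<x_*+\varepsilon\sqrt{j-k}\ \ (j>k).$$
Only finitely many of these bounds are nontrivial. Take $\delta$ small and assume that their indices are quiet. The first bound is a floor. None of the others can be the first to fail:

- For $j>k$, the ceiling argument of Section 3.3 applies.
- For $j<k$, a tie means $2V_j=V_{j-1}+V_{j+1}$. By strict concavity of $-j^2$, this is impossible when $V_j$ is within $\delta$ of its bound. Also $X_j<x_j\le y$, so the drift in (8) is nonpositive there.
- For $j=k$, there is no tie, because $X_{k-1}+X_{k+1}<y+x_*+\varepsilon<2X_k$. The drift in (8) is nonpositive because $\alpha>1-\gamma$ and $\varepsilon$ is small.

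On this event $\lim X_{k-1}\le y<\lim X_k$, which forces $K=k$. ∎

## 5. Polynomial and critical growth

### 5.1 The case $0<\gamma<1$

We prove Theorem 1(b) and the end of 1(d) together, allowing $K=0$. If $K\ge1$, then eventually $\ell_K=0$. On each event $\{K=k\}$, apply (D) to $n^\eta(X_k-x_*)$. This gives
$$X_K(n)-x_*=o(n^{-\eta})\qquad\text{for }0<\eta<\min(1/2,1-\gamma).\tag{10}$$

In this subsection $v$ ranges over non-giants. For large $n$ they all satisfy $F_{d_v+1}\ge X_K$. Fix a small $\varepsilon>0$. By (1) and Proposition 5 there is $k_0$ such that, for large $n$,
$$|nq_v/w_v-\gamma|\le\varepsilon\quad\text{whenever }d_v\ge k_0 .$$
Since $\varepsilon$ is arbitrary, Lemma 6(a) gives $d_v(n)=n^{\gamma+o(1)}$ for each fixed $v$.

For large $v$, apply Lemma 6(c) from the time $j\ge v-1$ at which its degree reaches $k_0$. We get $d_v(n)\le Cj^\varepsilon(n/j)^{\gamma+\varepsilon}$. Hence, uniformly in $v\le n+1$,
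$$d_v(n)\le Cv^{-\gamma}n^{\gamma+\varepsilon}.$$
The non-giants of degree at least $n^{\gamma/2}$ therefore have labels $O(n^{1/2+\varepsilon/\gamma})$ and total weight $O(n^{(1+\gamma)/2+\varepsilon/\gamma})$. For small $\varepsilon$ this last exponent is below $1$. With (1) and (10), we obtain $\eta>0$ such that
$$q_v/w_v=\gamma/n+O(n^{-1-\eta})\quad\text{uniformly when }d_v(n)\ge n^{\gamma/2}.\tag{11}$$

Lemma 6(a) now gives $d_v(n)/n^\gamma\to\zeta_v\in(0,\infty)$. For large $v$, let $j\le n$ be the last time at which $d_v(j)\le j^{\gamma/2}$. By (11) and Lemma 6(c) with exponent $\gamma/4$,
$$d_v(n)\le Cj^{3\gamma/4}(n/j)^\gamma\le C'v^{-\gamma/4}n^\gamma.\tag{12}$$
So $\zeta_v\to0$ as $v\to\infty$, and $\Delta_{K+i}(n)/n^\gamma$ tends to the $i$-th largest $\zeta_v$. ∎

### 5.2 Ties between two vertices

**Lemma 8.** *Fix vertices $u\neq v$. Consider the event that, at all large times with $d_u\ne d_v$, the ratio $q/w$ for the larger vertex is at least $1-O((d_u+d_v)^{-1/2})$ times that for the smaller. Almost surely on this event, $d_u=d_v$ only finitely often.*

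*Proof.* Observe the pair just before the $j$-th step in which one of them is selected. Let $\mathcal G_j$ contain the history and the fact that this step selects one of them, but not which one. Put
$$Y_j=\left|\frac{w_u}{w_u+w_v}-\frac12\right|.$$
Its steps are at most $1/j$. On the given event its drift is at least $-O(j^{-3/2})$, since the weight fraction has zero drift when $q_u/w_u=q_v/w_v$. The martingale part converges, so $Y_j\le\inf_{i\ge j}Y_i+o(1)$.

Infinitely many ties would thus force $Y_j\to0$. Both possible steps would then eventually have size at least $c/j$, so (4) would hold. This contradicts Lemma 7, because $Y_j\ge0$. ∎

If $x_*=0$ and $\varphi$ is concave near $0$, the hypothesis holds almost surely for every pair. Indeed, both degrees tend to infinity and $f_k\to0$, so both intervals in (1) eventually lie where $\varphi'$ is nonincreasing.

### 5.3 The case $x_*=0$, $\gamma=1$

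Here $b<0$, so $\varphi$ is concave near $0$. Following the scheme of [3], we first show that only finitely many vertices ever lead.

Take $D=\Delta_1$ in Lemma 6. Its probability of increasing is at least $\varphi(X_1)$, and $X_1\to0$. So $\Delta_1(n)=n^{1-o(1)}$. By (1), for a suitable $k_0$ and large $n$, each vertex of degree at least $k_0$ has $q_v/w_v$ no larger than that of a leader. Apply Lemma 6(a) and (c) from the time $j$ at which a late vertex $v$ reaches degree $k_0$:
$$d_v(n)\le k_0j^{1/4}e^{\Lambda(j,n)}\le Cj^{1/4}\frac{\Delta_1(n)}{\Delta_1(j)}<\Delta_1(n).$$
So only finitely many vertices ever lead. By Lemma 8, eventually one of them is the unique leader. This proves Theorem 4(c).

From then on, $\Delta_1$ increases with probability exactly $\varphi(X_1)$. Put
$$L_n=-\sum_{i<n}\frac{\psi(X_1(i))}{X_1(i)W_i}.$$
Lemma 6(a) and $W_{i+1}/W_i=1+\theta/W_i$ give $X_1(n)e^{L_n}\to\zeta\in(0,\infty)$. Since $L_{n+1}-L_n\sim|b|X_1^{\nu-1}/(\theta n)$,
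$$e^{(\nu-1)L_{n+1}}-e^{(\nu-1)L_n}\sim\frac{(\nu-1)|b|\zeta^{\nu-1}}{\theta n}.$$
Summing gives $X_1(n)^{1-\nu}\sim(\nu-1)|b|\theta^{-1}\log n$, which is Theorem 1(c). ∎

## 6. Doubly logarithmic growth

Let $\gamma=0$, so that $c_1x^\nu\le\varphi(x)\le c_2x^\nu$ on $[0,1]$ with $c_1>0$. We use layered induction [1, 11].

The quantity $A_k(n)=\sum_v(d_v(n)-k)_+$ counts the steps before time $n$ that selected a vertex of degree at least $k$. It satisfies
$$A_k(n)\le W_nF_{k+1}(n)\le(k+1+\beta)A_k(n).\tag{13}$$
By Azuma's inequality and a union bound over $k\le n$, almost surely for large $n$,
$$\Big|A_k(n)-\sum_{i<n}\varphi(F_k(i))\Big|\le n^{2/3}\quad\text{for all }k.\tag{14}$$

**Lower bound.** Let $\alpha_1=1$ and $\alpha_{k+1}=c\alpha_k^\nu$, where $c=c_1/(8\theta)$. Fix a large $n$. We claim that $F_k(i)\ge\alpha_k$ for $2^k\sqrt n\le i\le n$, as long as $\alpha_k\ge n^{-1/7}$.

This is clear for $k=1$. Suppose it holds for $k$, and that $\alpha_{k+1}\ge n^{-1/7}$. For $2^{k+1}\sqrt n\le i\le n$, (14) gives
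$$A_k(i)\ge c_1\alpha_k^\nu i/3-i^{2/3}\ge c_1\alpha_k^\nu i/4 .$$
Now (13) completes the induction. Since $\alpha_k\ge c^{\nu^k}$, we get $F_k(n)>0$ for some $k=\log_\nu\log n-O(1)$.

**Upper bound.** Choose $B\geq1$ such that $(c_2+2)(k+1+\beta)i/W_i\le Bk$ for all $i,k\ge1$. By Proposition 5, $f_{k_0}<k_0^{-2}$ for large $k_0$. Now set $\alpha_{k_0}=k_0^{-2}$ and $\alpha_{k+1}=Bk\alpha_k^\nu$. The sequence $\nu^{k_0-k}\log(1/\alpha_k)$ decreases to
$$2\log k_0-\sum_{j\ge0}\nu^{-j-1}\log(B(k_0+j)),$$
which is positive for large $k_0$. Fix such a $k_0$. Then $\log(1/\alpha_k)\asymp\nu^k$.

For large $n$, put $t_{k_0}=\sqrt n$ and $t_{k+1}=t_k\alpha_k^{-\nu}$. We claim that $F_k(i)\le\alpha_k$ for $t_k\le i\le n$, as long as $t_k\le n^{2/3}$. This holds for $k_0$. If $t_{k+1}\le n^{2/3}$, then $\alpha_k^\nu\ge n^{-1/6}$. So for $t_{k+1}\le i\le n$,
$$A_k(i)\le t_k+c_2\alpha_k^\nu i+i^{2/3}\le(c_2+2)\alpha_k^\nu i .$$
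Again (13) completes the induction.

As $\log(t_k/\sqrt n)=O(\nu^k)$, we may take $k=h(n):=\lfloor\log_\nu\log n\rfloor-j_0$ for a large constant $j_0$. We obtain $F_{h(n)}(n)\le n^{-\eta}$ for some $\eta>0$ and all large $n$.

Suppose now that $F_{h(n)+j}(n)=O(n^{-\eta})$ for some fixed $j$. Step $i$ selects a vertex of degree at least $h(i)+j$ with probability $O(i^{-2\eta})$. If $\eta\le1/2$, there are $O(n^{1-2\eta}\log n)$ such steps up to time $n$. Since $h$ is nondecreasing, (13) yields
$$F_{h(n)+j+1}(n)=O(n^{-3\eta/2}).$$
After finitely many repetitions we have $\eta>1/2$. There are then only finitely many such steps, so $\Delta_1(n)\le h(n)+O(1)$. This proves Theorem 1(a). ∎

## 7. Proof of Theorem 4

Almost surely, a persistent hub exists if and only if $\Delta_1>\Delta_2$ at all large times. Indeed, a unique leader cannot be replaced without a tie. Conversely, since $\Delta_1\to\infty$, every tie for the lead is eventually broken. A given tied vertex then loses the lead with probability at least $1/2$, so it cannot keep the lead through infinitely many ties.

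**Part (a).** By Theorem 1(a), $\sum\varphi(X_1(n))<\infty$. So a unique leader is selected only finitely often. Since $\Delta_1\to\infty$, there are infinitely many ties.

**Part (c)** was proved in Section 5.3.

**Part (d).** If $a_1>a_2$, there is a persistent hub. This has positive probability, because the profile with one giant is strict. If the profile is strict and $a_1=a_2$, then $\psi(x_1)<0$. By (5), $\ell_1>0$ infinitely often, so there are infinitely many ties.

**Part (b).** Let $x_*=0$ and $0<\gamma<1$. By (12), for each $c>0$ only finitely many vertices ever satisfy $d_v(n)\ge cn^\gamma$. In particular only finitely many ever lead. If $b\le0$, Lemma 8 gives $\pi=1$.

Let $b>0$ and put $\kappa=(\nu-1)(1-\gamma)$. For each fixed $v$ we have $F_{d_v}=O(n^{\gamma-1})$, so (1) gives
$$W_nq_v/w_v=\theta\gamma+O(n^{-\kappa}).$$
If $\kappa\ge\gamma/2$, Lemma 8 again gives $\pi=1$. It remains to treat $\kappa<\gamma/2$, which is equivalent to $\gamma>\frac{2\nu-2}{2\nu-1}$.

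*Planted vertices stay on top.* Let $\gamma'=\sup_{0<x\le1}\varphi(x)/(\theta x)$, so that $\gamma\le\gamma'<1$. Fix $p\in(1,1/\gamma')$. Plant one or two vertices of degree $\lfloor m^{1/p}\rfloor$ at a large time $m$. From here on, constants are deterministic and independent of $m$.

Let $Z_n=\sum_vg_p(d_v(n))$, so that $Z_m=O(m)$. The increment (3) is positive and increasing in $d$, and $\varphi(F_k)\le\theta\gamma'F_k$. Summation by parts gives
$$\mathbb E(Z_{n+1}\mid\mathcal F_n)\le(1+p\theta\gamma'/W_n)Z_n+g_p(1)\le(1+1/n)Z_n+g_p(1).$$
For $\varepsilon>0$, the process $n^{-1-\varepsilon}Z_n+g_p(1)\sum_{i>n}i^{-1-\varepsilon}$ is therefore a positive supermartingale with initial value $O(m^{-\varepsilon})$.

Choose $\varepsilon<\min\{\gamma/4,(p-1)\gamma/2\}$ with $\gamma(1/2-\varepsilon)>\kappa$. With probability tending to $1$, all the following hold:

- $Z_n\le n^{1+\varepsilon}$ for every $n\ge m$;
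- the bound of Lemma 6(b), for the planted vertices;
- the bound of Lemma 6(c).

Work on this event. The vertices of degree at least $n^{\gamma/2}$ have weight fraction $O(n^{\varepsilon-(p-1)\gamma/2})$. So (11) holds for all $n\ge m$ with uniform constants.

As long as a planted vertex has had degree at least $n^{\gamma/2}$, (11) and Lemma 6(b) bound its degree below by $cm^{1/p}(n/m)^\gamma$. For large $m$ this is at least $2n^\gamma$, so by induction the bound holds forever. For every other vertex, the argument for (12) applies with $j\ge m$ and gives $d_v(n)\le Cm^{-\gamma/4}n^\gamma<n^\gamma$. So the planted vertices stay strictly above all others. Planting one vertex proves $\pi>0$.

*Two planted vertices tie infinitely often.* Suppose that the planted vertices $u,v$ have a last tie, at time $\sigma\ge m$, and that $u$ leads afterwards. For large $m$, $X_2$ always lies in the interval near $0$ where $\varphi$ is convex. By (1), for $n>\sigma$,
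$$W_n\Big(\frac{q_u}{w_u}-\frac{q_v}{w_v}\Big)\le\frac{\varphi(X_1)}{X_1}-\varphi'(X_1)\le-cX_1^{\nu-1}\le-c'n^{-\kappa}.$$
At time $\sigma+1$ the two degrees differ by one. Lemma 6(b), applied from that time, gives
$$0<H(d_u(n))-H(d_v(n))\le C\sigma^{-\gamma(1/2-\varepsilon)}-c''\sum_{\sigma<i<n}i^{-1-\kappa}.$$
As $n\to\infty$ the sum has order $\sigma^{-\kappa}$. Since $\kappa<\gamma(1/2-\varepsilon)$ and $\sigma\ge m$, the right side becomes negative when $m$ is large. So there is no last tie, and $\pi<1$. ∎

## 8. The diameter

Logarithmic diameter was conjectured for max-choice in [10] and posed as a question for min-choice in [11]. It follows quickly from (1) and Proposition 5.

**Proposition 9.** *For every rule, almost surely $\operatorname{diam}T_n=\Theta(\log n)$.*

*Proof.* Let $h_v$ be the distance from $v$ to vertex $1$, and put $\Phi_n=\sum_v2^{h_v}w_v(n)$. Selecting $v$ increases $\Phi_n$ by $(3+2\beta)2^{h_v}$. By (1), $q_v\le Cw_v/n$, so $\mathbb E\Phi_n=O(n^{C'})$. Markov's inequality and Borel–Cantelli give $\Phi_n=O(n^{C'+2})$. Hence $\max_vh_v=O(\log n)$.

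For the lower bound, follow the path from vertex $2$ to its first child, then to that vertex's first child, and so on. Its current end is always a leaf. For large $n$, that leaf is selected with probability at least $c/n$. By the conditional Borel–Cantelli lemma, the path has length at least $(c-o(1))\log n$. ∎

## References

1. Y. Azar, A. Broder, A. Karlin, E. Upfal, *Balanced allocations*, SIAM J. Comput. 29 (1999).
2. S. Dereich, P. Mörters, *Random networks with sublinear preferential attachment: degree evolutions*, arXiv:0807.4904.
3. P. Galashin, *Existence of a persistent hub in the convex preferential attachment model*, arXiv:1310.7513.
4. J. Haslegrave, J. Jordan, *Preferential attachment with choice*, Random Structures Algorithms 48 (2016), 751–766.
5. J. Haslegrave, J. Jordan, M. Yarrow, *Condensation in preferential attachment models with location-based choice*, Random Structures Algorithms 56 (2020), 775–795. (Randomised rank rules appear there, with vertices ranked by a fixed location.)
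6. B. Hill, D. Lane, W. Sudderth, *A strong law for some generalized urn processes*, Ann. Probab. 8 (1980).
7. P. Krapivsky, S. Redner, *Choice-driven phase transition in complex networks*, arXiv:1312.7803.
8. Y. Malyshkin, *Preferential attachment combined with the random number of choices*, arXiv:1612.02229.
9. Y. Malyshkin, *High degree vertices in the power of choice model combined with preferential attachment*, arXiv:1608.08424.
10. Y. Malyshkin, E. Paquette, *The power of choice combined with preferential attachment*, Electron. Commun. Probab. 19 (2014), no. 44.
11. Y. Malyshkin, E. Paquette, *The power of choice over preferential attachment*, ALEA 12 (2015), 903–915; arXiv:1311.1091.
12. T. Móri, *The maximum degree of the Barabási–Albert random tree*, Combin. Probab. Comput. 14 (2005).
13. S. Pal, J. Pitman, *One-dimensional Brownian particle systems with rank-dependent drifts*, Ann. Appl. Probab. 18 (2008).
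14. R. Pemantle, *Nonconvergence to unstable points in urn models and stochastic approximations*, Ann. Probab. 18 (1990).
15. R. Pemantle, *When are touchpoints limits for generalized Pólya urns?*, Proc. Amer. Math. Soc. 113 (1991).
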